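# A short proof that decomposable matrices have no finite-dimensional realization and doubly positive matrices are not finitely generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Netzer proved that, for $d\ge2$, the operator system of decomposable matrices has no finite-dimensional realization and the operator system of doubly positive matrices is not finitely generated. We deduce both statements directly from one lemma on $2\times2$ block matrices. Its proof is the textbook argument that eigenvectors for distinct eigenvalues are orthogonal. Only elementary linear algebra is used.

## 1. The theorem

Let $M_n$ denote the complex $n\times n$ matrices and $E_{ij}$ the matrix units. We write $X\ge0$ if $X$ is positive semidefinite (psd). We regard $X=\sum_{i,j}E_{ij}\otimes X_{ij}\in M_d\otimes M_s$ as a block matrix $[X_{ij}]$ with blocks in $M_s$. Its partial transpose is $X^\Gamma=[X_{ji}]$. The cones of *doubly positive* and *decomposable* matrices in $M_d\otimes M_s$ are

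$$
\mathrm{Dpsd}_{d,s}=\{X: X\ge0,\ X^\Gamma\ge0\},\qquad
\mathrm{Decomp}_{d,s}=\{P+Q^\Gamma: P,Q\ge0\}.
$$

For $s=1$, both are the psd cone of $M_d$.

An *operator system* on $M_d$ is a sequence $(\mathcal C_s)_{s\ge1}$ of closed salient convex cones of Hermitian elements of $M_d\otimes M_s$, together with a unit $u\in\mathcal C_1$, such that:

- if $[X_{ij}]\in\mathcal C_s$ and $V$ is an $s\times t$ matrix, then $[V^*X_{ij}V]\in\mathcal C_t$;
- $u\otimes I_s$ is an interior point of $\mathcal C_s$ for every $s$.

The cones above form operator systems $\mathrm{Dpsd}_d$ and $\mathrm{Decomp}_d$. The usual unit is $I_d$, but any positive definite $u$ is allowed below.

A *finite-dimensional realization* of $\mathcal C$ is a $*$-linear map $\varphi:M_d\to M_n$ with $\varphi(u)=I_n$ such that, for all $s$ and all Hermitian $X\in M_d\otimes M_s$,

$$
X\in\mathcal C_s\iff(\varphi\otimes\mathrm{id})(X)\ge0.
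$$

The system $\mathcal C$ is *finitely generated* if it is the smallest operator system containing some finite list of its elements, taken from any levels.

**Theorem** (Berger–Netzer [1, Theorem 3.1]). *Let $d\ge2$.*

*(a) $\mathrm{Decomp}_d$ has no finite-dimensional realization.*

*(b) $\mathrm{Dpsd}_d$ is not finitely generated.*

### Previous work

The only earlier proof I know is the one in [1]. It has five steps.

1. The Størmer–Woronowicz theorem [8, 9] identifies $\mathrm{Decomp}_{2,2}$ with the block positive matrices.
2. A two-dimensional slice of this cone is computed by deciding when a family of quartics is nonnegative.
3. The slice is shown not to be a spectrahedron, using either the Ramana–Goldman theorem on exposed faces [7] or a criterion of Sinn for basic closed semialgebraic sets.
4. An embedding lemma passes from $d=2$ to general $d$, which gives (a).
5. Part (b) follows by duality of operator systems, which rests on the Effros–Winkler separation theorem [3].

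Earlier, Fritz, Netzer and Thom [4] had shown that the largest operator system over a non-polyhedral cone has no finite-dimensional realization. This covers the block positive system, which is strictly larger than $\mathrm{Decomp}_d$. Recent work on subhomogeneous realizations [2, 6] treats other systems, such as the separable matrices.

### What is new

The new contribution is the proof in Section 2, which uses none of the five steps and no cited result. It shows that in both parts the obstruction appears at level one: a doubly positive matrix always yields a positive map that sends some non-psd matrix to a psd matrix.

The lemma has antecedents. It uses the observation that a real vector $x$ and a vector $v$ with $x\otimes v$ in the kernel of a doubly positive matrix also give a kernel vector of its partial transpose. This is due to Kraus, Cirac, Karnas and Lewenstein [5, Lemmas 5–7], who use such vectors to reduce the dimension in separability problems. Ruling out a realization by producing too many orthogonal vectors also occurs in [4], for the cone over a square.

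## 2. The proof

**Lemma.** *Let $d\ge2$ and $R\in\mathrm{Dpsd}_{d,n}$. There is a real number $r$ such that, for all sufficiently small $\varepsilon>0$,*

$$
R_{11}+r(R_{12}+R_{21})+(r^2-\varepsilon)R_{22}\ \ge\ 0.
$$

*Proof.* Put $A=R_{11}$, $B=R_{12}$, $C=R_{22}$, and $F_r=A+r(B+B^*)+r^2C$ for $r\in\mathbb R$. The matrices

$$
\begin{pmatrix}A&B\\B^*&C\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}A&B^*\\B&C\end{pmatrix}
\tag{1}
$$

are corners of $R$ and $R^\Gamma$, so they are psd. Both quadratic forms take the value $v^*F_rv$ at the vector $(v,rv)$. Hence $F_r\ge0$. It suffices to find $r$ with $\ker F_r\subseteq\ker C$. Indeed, $F_r$ is positive definite on $(\ker F_r)^\perp$, so this inclusion gives $F_r\ge\varepsilon C$ for small $\varepsilon$.

Suppose there is no such $r$. For each real $r$, choose $v_r\in\mathbb C^n$ with $F_rv_r=0$ and $Cv_r\ne0$. A psd matrix annihilates every vector at which its quadratic form vanishes. So both matrices in (1) annihilate $(v_r,rv_r)$, and their bottom rows give

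$$
B^*v_r=-rCv_r=Bv_r.
$$

For all real $q$ and $r$ we therefore have

$$
r\,v_q^*Cv_r=-v_q^*Bv_r=-(B^*v_q)^*v_r=q\,v_q^*Cv_r.
$$

Thus the nonzero vectors $C^{1/2}v_r$, $r\in\mathbb R$, are pairwise orthogonal. This is impossible in $\mathbb C^n$. ∎

**Proof of (a).** Suppose $\varphi:M_d\to M_n$ realizes $\mathrm{Decomp}_d$. The matrix $\Omega=\sum_{i,j}E_{ij}\otimes E_{ij}$ equals $ww^*$ for $w=\sum_i e_i\otimes e_i$, so both $\Omega$ and $\Omega^\Gamma$ are decomposable. Applying $\varphi\otimes\mathrm{id}$ to them and swapping the tensor factors gives

$$
[\varphi(E_{ij})]\ge0\qquad\text{and}\qquad[\varphi(E_{ji})]\ge0.
$$

So the Lemma applies to $R=[\varphi(E_{ij})]$. It gives $r$ and $\varepsilon>0$ such that $\varphi(H)\ge0$, where

$$
H=E_{11}+r(E_{12}+E_{21})+(r^2-\varepsilon)E_{22}.
$$

Since $\varphi$ is a realization, $H\in\mathrm{Decomp}_{d,1}$, that is, $H\ge0$. But the leading $2\times2$ minor of $H$ is $-\varepsilon<0$. ∎

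**Proof of (b).** Let $R^{(1)},\dots,R^{(m)}$ be any elements of $\mathrm{Dpsd}_d$. We construct a strictly smaller operator system containing them.

Their blockwise direct sum $R=[R^{(1)}_{ij}\oplus\dots\oplus R^{(m)}_{ij}]$ is doubly positive. Take $r$ and $\varepsilon$ from the Lemma and define, at every level,

$$
L(X)=X_{11}+r(X_{12}+X_{21})+(r^2-\varepsilon)X_{22}.
$$

Since $u$ is positive definite, we may take $\varepsilon$ small enough that $L(u)>0$. Put

$$
\mathcal C_s=\{X\in\mathrm{Dpsd}_{d,s}: L(X)\ge0\}.
$$

These are closed salient convex cones. They form an operator system with unit $u$, because $L([V^*X_{ij}V])=V^*L(X)V$ and $L(u\otimes I_s)=L(u)I_s$ is positive definite.

This system contains every $R^{(k)}$, since $\bigoplus_k L(R^{(k)})=L(R)\ge0$. For $z=re_1-e_2$, it omits $zz^*\in\mathrm{Dpsd}_{d,1}$, since

$$
L(zz^*)=r^2-2r^2+(r^2-\varepsilon)=-\varepsilon<0. \qquad ∎
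$$

This completes the proof of the Theorem.

**Remark.** The same proofs apply to any operator system $\mathcal D$ whose first level is the psd cone of $M_d$, $d\ge2$. If $\mathcal D\supseteq\mathrm{Decomp}_d$, then $\mathcal D$ has no finite-dimensional realization. If $\mathcal D\subseteq\mathrm{Dpsd}_d$, then $\mathcal D$ is not finitely generated.

## 3. Complement: a single level

This section is not needed for the Theorem. Berger and Netzer also show that the individual cones $\mathrm{Decomp}_{d,s}$, for $d,s\ge2$, are not spectrahedra. This has a short elementary proof too. We keep their idea of a boundary curve whose algebraic continuation enters the interior. Our curve is decomposable by construction and passes through the identity, so no slice has to be computed.

**Proposition** ([1]). *For $d,s\ge2$, there is no real-linear map $\Lambda$ from the Hermitian part of $M_d\otimes M_s$ to Hermitian matrices of a fixed size such that $\mathrm{Decomp}_{d,s}=\{X:\Lambda(X)\ge0\}$.*

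*Proof.* Order the product basis so that it starts with $e_1\otimes e_1,\ e_1\otimes e_2,\ e_2\otimes e_1,\ e_2\otimes e_2$. For real $t$, put $a=e_1\otimes e_1+e_2\otimes e_2$ and $b_t=e_1\otimes e_2+t\,e_2\otimes e_1$. The matrix

$$
N(t)=aa^*+(b_tb_t^*)^\Gamma+(0_4\oplus I_{ds-4})
=\begin{pmatrix}1&0&0&1+t\\0&1&0&0\\0&0&t^2&0\\1+t&0&0&1\end{pmatrix}\oplus I_{ds-4}
$$

is decomposable, and $N(-1)=I$.

For $t\ge0$, the nonzero product vector $\xi=(\sqrt t\,e_1+e_2)\otimes(e_1-\sqrt t\,e_2)$ satisfies

$$
\xi^*N(t)\xi=2t+2t^2-2t(1+t)=0.
$$

Since $\xi$ is a product of real vectors, $\xi^*Q^\Gamma\xi=\xi^*Q\xi$ for every $Q$. So $\xi^*X\xi\ge0$ for every decomposable $X$. Hence $N(t)-\varepsilon I$ is not decomposable when $t\ge0$ and $\varepsilon>0$.

Suppose $\Lambda$ exists. For Hermitian $X$, the matrices $\|X\|I\pm X$ are psd, so

$$
-\|X\|\Lambda(I)\le\Lambda(X)\le\|X\|\Lambda(I).
$$

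Thus every $\Lambda(X)$ annihilates $\ker\Lambda(I)$. Since $\Lambda\neq0$, we may remove this common kernel and assume that $\Lambda(I)$ is positive definite.

For $t\ge0$, the psd matrix $\Lambda(N(t))$ is singular, since otherwise $\Lambda(N(t)-\varepsilon I)\ge0$ for small $\varepsilon>0$. So the polynomial $\det\Lambda(N(t))$ vanishes identically. But its value at $t=-1$ is $\det\Lambda(I)>0$. ∎
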